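\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{obs}{Observation}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\nc}{{\mathcal N}}

\begin{document}

\title[Theta Graphs of Small Total Curvature]
{Untwisting Theta Graphs of Small Total Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em theta graph} consists of two points joined by three arcs. A theorem of Gulliver and Yamada states that a continuous theta graph in $\R^3$ has net total curvature at least $3\pi$, with equality only for a convex plane curve with a chord, and that the graph is unknotted if this curvature is below $4\pi$. We give a short proof which treats continuous graphs directly. Fatou's lemma provides a height function with a single maximum on each of the three cycles. The graph is then flattened in the three-sphere by M\"obius transformations and one twist. No regularity theory or tameness theorem is needed.
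\end{abstract}

\maketitle

\section{Introduction: Curvature of a Theta Graph}

A closed curve in $\R^3$ turns through a total angle of at least $2\pi$, by Fenchel's theorem \cite{Fe}, and through at least $4\pi$ if it is knotted, by the theorem of F\'ary \cite{Fa} and Milnor \cite{M}. Milnor derived both facts from the observation that total curvature is $2\pi$ times the average number of local maxima of a linear height function. Below $4\pi$ some height function has only one local maximum, and the curve can be straightened one horizontal plane at a time.

Gulliver and Yamada \cite{GY1} found the corresponding statements for a {\em theta graph} $\Gamma\subset\R^3$. This is a union of three simple continuous arcs, the {\em edges}, which join two points $q^-$ and $q^+$ and are otherwise disjoint. Any two edges form a Jordan curve, called a {\em cycle}. An {\em isotopy} of a space is a continuous family of homeomorphisms $F_s$, $0\le s\le1$, with $F_0$ the identity. We call $\Gamma$ {\em standard} if an isotopy of $\R^3$ carries it to a round circle with a diameter, or equivalently with any chord.

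\vspace{2mm}
\centerline{\bf Definition of Net Total Curvature}
\vspace{2mm}

Subdivide the edges of $\Gamma$ into finitely many subarcs, and replace each subarc by the segment with the same ends. If the three resulting polygonal paths are the edges of a theta graph $P$, we say that $P$ is {\em inscribed} in $\Gamma$ (``$\Gamma$-approximating'' in \cite{GY1}). Its {\em vertices} are the subdivision points, including $q^\pm$, and its {\em mesh} is the largest diameter of a subarc. Inscribed graphs of arbitrarily small mesh exist. This is taken for granted in \cite{GY1}; for completeness we check it in section \ref{fine}.

For $e\in S^2$, consider the {\em height} $h_e=\langle e,\cdot\rangle$. At a vertex $q$ of $P$, let $d^+(e,q)$ count the segments which go up from $q$, and $d^-(e,q)$ those which go down. Write $[x]^+=\max\{x,0\}$.

\begin{defi}[\cite{GY1}]\label{defnet}
The {\em net total curvature} of $\Gamma$ is $\nc(\Gamma)=\sup_P\nc(P)$, where $P$ runs over the inscribed graphs and
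\begin{equation}\label{net}
\nc(P)=\frac14\int_{S^2}\sum_{q}\big[d^-(e,q)-d^+(e,q)\big]^+\,dA(e),
\end{equation}
the sum being over the vertices of $P$.
\end{defi}

A vertex of valence two contributes its exterior angle. For a piecewise $C^2$ graph, $\nc(\Gamma)$ is the integral of the curvature over the smooth arcs plus the same vertex terms, formed with the tangent vectors \cite[\S5]{GY1}. We use that description only in the example of Observation \ref{example}.

\vspace{2mm}
\centerline{\bf Earlier Proofs}
\vspace{2mm}

The result proved below as Theorem \ref{main} is \cite[Theorem 5]{GY1}. Its proof in that paper, like the revised proof in \cite{GY2}, has two stages. Piecewise $C^2$ graphs come first, by way of a Crofton formula and a study of the level sets of a height function. Continuous graphs are then reduced to polygonal ones. The reduction passes through the monotonicity of $\nc$ under refinement, the finiteness of critical sets, the existence of one-sided tangents, and finally the tameness of graphs of finite total curvature.

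Nicolaescu \cite{N} studied these questions for semialgebraic graphs by stratified Morse theory, treating the case of equality through Banchoff's two-piece property \cite{B}. Taniyama \cite{T} had earlier obtained related results for a larger notion of total curvature.

The present proof has one stage, and uses none of the intermediate results just listed. Curvature enters through a single inequality, Lemma \ref{count}. The isotopy is given by formulas which make sense for continuous arcs, however often they wind around each other at a vertex.

Several ingredients are borrowed. The use of heights is Milnor's. The count at a vertex of valence three appears in the proof of \cite[Proposition 3]{GY1}, and that paper also uses the three cycles in the case of equality. Our four-point condition is a form of the two-piece property, and the convex hull argument in section \ref{theta} is standard in that subject. For polygonal graphs, Proposition \ref{untwist} should be regarded as folklore from the theory of bridge positions (for that theory see \cite{Go}). Normalizing points of a sphere by M\"obius transformations is also classical; it explains why the three-string braid group of the sphere \cite{FV} is finite.

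\section{Counting maxima}

A continuous curve may have very many local maxima. We shall only need to detect a second one, and four points are enough for that.

\begin{defi}
A {\em zigzag} for $e\in S^2$ consists of four distinct points $p_1,p_2,p_3,p_4$, in cyclic order on a cycle of $\Gamma$, such that
$$\min\{h_e(p_1),h_e(p_3)\}>\max\{h_e(p_2),h_e(p_4)\}.$$
Let $U\subset S^2$ be the open set of directions which have a zigzag.
\end{defi}

\begin{lem}\label{count}
For every theta graph, $\nc(\Gamma)\ge 3\pi+\frac14\,{\rm Area}(U)$.
\end{lem}

\begin{proof}
Choose inscribed graphs $P_k$ with mesh tending to $0$, and discard the null set of directions orthogonal to a segment of some $P_k$. Let $m_k(e)$ be the sum, over the three cycles of $P_k$, of the number of local maxima of $h_e$ on the cycle.

At a vertex of valence two, $[d^--d^+]^+$ is $2$ if both segments go down, and $0$ otherwise. At $q^\pm$ it is $0,0,1,3$ for $d^-=0,1,2,3$. In each instance this is the number of cycles which have a local maximum at the vertex. Hence
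$$\int_{S^2}m_k\,dA=4\,\nc(P_k)\le4\,\nc(\Gamma).$$

Every cycle has a highest point, so $m_k\ge3$. If $e\in U$, surround the points of a zigzag by four disjoint arcs of the cycle, so small that the strict inequality persists on them. For large $k$ each of these arcs contains a vertex of $P_k$, so $P_k$ also has a zigzag. Its cycle has a local maximum inside each of the two arcs joining the two low points. Thus $m_k(e)\ge4$ for large $k$, and Fatou's lemma gives
$$4\,\nc(\Gamma)\ge\int_{S^2}\liminf_{k\to\infty} m_k\,dA\ge12\pi+{\rm Area}(U).\qedhere$$
\end{proof}

Given $e$, call an arc {\em monotone} if $h_e$ is strictly monotone along it.

\begin{lem}\label{monotone}
Suppose that $e\notin U$, and that $h_e$ is not constant on any arc of $\Gamma$. Then $\Gamma=C\cup a$, where $C$ is a cycle made of two monotone arcs with common ends, and the remaining edge $a$ is monotone.
\end{lem}

\begin{proof}
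On any cycle, choose a lowest point $p$ and a highest point $p'$, and follow either arc from $p$ to $p'$. If $x$ came before $y$ with $h_e(x)>h_e(y)$, then $x,y,p',p$ would be a zigzag. So $h_e$ is nondecreasing along both arcs, and hence strictly increasing. In particular, the only local maximum on a cycle is its unique highest point.

Any two points of $\Gamma$ lie on a common cycle. Let $C$ be a cycle through a highest and a lowest point of $\Gamma$, and let $a$ be the remaining edge. A local maximum in the interior of $a$ would be the unique highest point of both cycles containing $a$. These cycles cover $\Gamma$, so this contradicts the choice of $C$. An interior local minimum is excluded in the same way. Therefore $a$ is monotone.
\end{proof}

\section{Untwisting in the three-sphere}

The idea of this section is to replace horizontal planes by Riemann spheres, and to move the two points of $C$ on each sphere to $0$ and $\infty$. Then $C$ is the axis of a group of rotations, and every point of $a$ can be rotated about it onto the positive real axis.

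\begin{pro}\label{untwist}
A theta graph $\Gamma=C\cup a$ as in the conclusion of Lemma \ref{monotone} is standard.
\end{pro}

\begin{proof}
Write points of $\R^3=\C\times\R$ as $(z,t)$. After an orientation-preserving affine map, which is isotopic to the identity, the height is $t$ and the two arcs of $C$ end at $(0,\pm1)$. These arcs are given by continuous functions $z=u(t)$ and $z=v(t)$, with $u(t)\ne v(t)$ for $|t|<1$. The edge $a$ is given by $z=w(t)$ on an interval $[\alpha,\beta]\subset[-1,1]$. Put $\rho(t)=\sqrt{1-t^2}$.

\smallskip
{\bf Step 1: From planes to spheres.}
We first move $\Gamma$ into the closed unit ball $B$. The function $R(t)=\max\{|z|:(z,t)\in\Gamma\}$ is continuous on $[-1,1]$, since the ends of $a$ lie on $C$, and it vanishes exactly at $\pm1$. In each horizontal plane with $|t|<1$, move points radially from $|z|=r$ to
$$|z|=r+s\,\big(\rho(t)-R(t)\big)\min\{1,\,r/R(t)\},\qquad 0\le s\le1.$$
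This is strictly increasing in $r$, and the displacement tends uniformly to $0$ as $t\to\pm1$. It therefore extends by the identity to a height-preserving isotopy of $\R^3$. So we may assume $\Gamma\subset B$.

Let $\widehat\C=\C\cup\{\infty\}$, and let $\Sigma$ be $\widehat\C\times[-1,1]$ with each of its two ends collapsed to a point. We regard $B=\{|z|\le\rho(t)\}$ as a subset both of $\Sigma$ and of the one-point compactification $S^3=\R^3\cup\{*\}$. Each of these spaces consists of two copies of $B$ glued along $\partial B$. In $\Sigma$ the copies are exchanged by $(z,t)\mapsto(\rho(t)^2/\bar z,\,t)$, and in $S^3$ by inversion in the unit sphere. We may thus identify $\Sigma$ with $S^3$ by a homeomorphism which is the identity on $B$.

Note that {\em every} isotopy of $\widehat\C\times(-1,1)$ which preserves $t$ extends to $\Sigma$, because convergence to one of the two collapsed points simply means $t\to1$ or $t\to-1$.

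\smallskip
{\bf Step 2: The twist.}
For $|t|<1$, consider the M\"obius transformations
$$\Phi_t(z)=\frac{z-u(t)}{v(t)-z},\qquad
\Psi_t(z)=\frac{z+\rho(t)}{\rho(t)-z}.$$
Acting on the level spheres, they define homeomorphisms $\Phi$ and $\Psi$ of $\Sigma$. To deform $\Phi$ to the identity, replace $\Phi_t$ by $\Phi_{st}$ with $s$ decreasing from $1$ to $0$, and then join $\Phi_0$ to the identity in the connected group ${\rm PSL}_2(\C)$. The same applies to $\Psi$.

The cycle $\Phi(C)$ consists of the two meridians $z=0$ and $z=\infty$. The interior of $\Phi(a)$ avoids them, so it has the form
$$z=r(t)\exp(i\theta(t)),\qquad \alpha<t<\beta,$$
with $r>0$ and $\theta$ continuous. Since both ends of $\Phi(a)$ lie on $\Phi(C)$, the curve $\{(r(t),t):\alpha<t<\beta\}$ is a closed subset of the open strip $(0,\infty)\times(-1,1)$. By Tietze's extension theorem there is a continuous real function $\Theta$ on the strip, possibly unbounded, with $\Theta(r(t),t)=\theta(t)$. Define
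$$T_s(z,t)=\big(z\exp(-is\,\Theta(|z|,t)),\ t\big)$$
off $\Phi(C)$, and let $T_s$ fix $\Phi(C)$ pointwise. As $T_s$ preserves $|z|$ and $t$, it is continuous along $\Phi(C)$ as well, jointly in $s$ and the point. Its inverse is $T_{-s}$. Hence $T_s$ is an isotopy of $\Sigma$, and it takes the interior of $\Phi(a)$ to the curve $z=r(t)$.

Now $\Psi_t^{-1}$ maps $[0,\infty]$ onto $[-\rho(t),\rho(t)]$. So $\Gamma$ is isotopic in $S^3$ to the graph
$$\Gamma_1=\Psi^{-1}T_1\Phi(\Gamma)\subset B,$$
which lies in the plane $\{{\rm Im}\,z=0\}$. It consists of the unit circle of that plane and an arc $z=f(t)$, $\alpha\le t\le\beta$, with its ends on the circle and its interior inside the circle.

\smallskip
{\bf Step 3: Return to $\R^3$.}
We recall why an isotopy $F_s$ of $S^3$ with $F_1(\Gamma)=\Gamma_1$ can be replaced by one of $\R^3$. The points $F_1(*)$ and $*$ lie in the connected open set $S^3\setminus\Gamma_1$. Following $F_s$ by an isotopy supported in that set, we may assume $F_1(*)=*$. View $S^3$ as the group of unit quaternions, with identity element $*$. Then $p\mapsto F_s(*)^{-1}\cdot F_s(p)$ is an isotopy which ends at $F_1$ and fixes $*$ throughout, so it restricts to $\R^3$.

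It remains to move the arc $z=f(t)$ to the chord $z=g(t)$ with the same ends. For $\alpha<t<\beta$, let $\varphi_t$ be the homeomorphism of $\R$ which is the identity outside $(-\rho(t),\rho(t))$, sends $f(t)$ to $g(t)$, and is affine on $[-\rho(t),f(t)]$ and $[f(t),\rho(t)]$. For other $t$ let $\varphi_t$ be the identity. The displacement is at most $|f(t)-g(t)|$, which vanishes at $\alpha$ and $\beta$. Thus
$$(x+iy,\,t)\mapsto\big((1-s)x+s\varphi_t(x)+iy,\ t\big)$$
is an isotopy of $\R^3$. It carries $\Gamma_1$ to the circle with a chord.
\end{proof}

\section{The theta graph theorem}\label{theta}

\begin{thm}[Gulliver--Yamada]\label{main}
Every continuous theta graph $\Gamma\subset\R^3$ satisfies $\nc(\Gamma)\ge3\pi$. If $\nc(\Gamma)<4\pi$, then $\Gamma$ is standard. If $\nc(\Gamma)=3\pi$, then $\Gamma$ is a convex plane curve together with a straight chord.
\end{thm}

\begin{proof}
The {\bf lower bound} is contained in Lemma \ref{count}.

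Next assume the {\bf upper bound} $\nc(\Gamma)<4\pi$. By Lemma \ref{count}, ${\rm Area}(U)<4\pi$, so $S^2\setminus U$ has positive area. Fix a countable dense subset of $\Gamma$. For $e$ outside countably many great circles, $h_e$ is injective on this subset, and so is not constant on any arc of $\Gamma$. Choose such an $e\notin U$. Lemma \ref{monotone} and Proposition \ref{untwist} show that $\Gamma$ is standard.

Finally, suppose that {\bf equality} $\nc(\Gamma)=3\pi$ holds. The open set $U$ then has area zero, so it is empty. Since two disjoint segments can be strictly separated by a plane, we conclude:
\begin{equation}\label{cross}
[p_1,p_3]\cap[p_2,p_4]\ne\emptyset\quad
\text{whenever $p_1,p_2,p_3,p_4$ are in order on a cycle.}
\end{equation}

Let $L$ be the line through $q^-$ and $q^+$. An edge contained in $L$ must be the segment $[q^-,q^+]$, so there is at most one such edge. If $p,p'\notin L$ lie on different edges, then \eqref{cross} applied to $p,q^+,p',q^-$ puts $p$ and $p'$ in opposite half-planes bounded by $L$. Three half-planes cannot be pairwise opposite. Hence exactly one edge is the segment $[q^-,q^+]$, and the other two form a plane Jordan curve $C$.

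Let $K$ be the convex hull of $C$ in its plane. A point of $\partial K$ either belongs to $C$, or lies between two points $p,p'\in C$ on a supporting line $\ell$. In the latter case one of the two arcs of $C$ from $p$ to $p'$ is contained in $\ell$. For otherwise we could choose a point off $\ell$ on each arc, and the segment joining them would miss $[p,p']$, contrary to \eqref{cross}. That arc is then $[p,p']$. We have shown that $\partial K\subset C$. Both are Jordan curves, so $C=\partial K$ is convex.
\end{proof}

One may ask whether the passage through $S^3$ could be avoided by working in horizontal planes, as for closed curves.

\begin{obs}\label{example}
The isotopy of $\R^3$ in Proposition \ref{untwist} {\bf cannot} in general preserve height, even when $\nc(\Gamma)$ is close to $3\pi$.
\end{obs}

In the notation of that proof, take $u(t)=\varepsilon(1-t^2)$ and $v(t)=0$, and let $w(t)=-u(t)\exp(2\pi it)$ for $|t|\le\frac12$. On this interval $(w-v)/(u-v)$ is a loop in $\C\setminus\{0\}$ with winding number one. A height-preserving isotopy deforms it through such loops. For a graph lying in a plane, however, the three points at each height are collinear, so the loop is real and has winding number zero. As $\varepsilon\to0$, the curvature of the smooth arcs tends to $0$, the exterior angles at $(0,\pm1)$ tend to $\pi$, and the contributions of $q^\pm$ tend to $\pi/2$. Thus $\nc(\Gamma)\to3\pi$.

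This graph belongs to case $(2,2)$ in the proof of \cite[Theorem 2]{GY1}, where a height-preserving isotopy to a planar graph is asserted. Proposition \ref{untwist} therefore also repairs that step.

\section{Fine inscribed graphs}\label{fine}

Definition \ref{defnet} admits only embedded polygonal graphs, so we close by verifying that there are enough of them. If self-intersections are allowed in that definition, this section may be omitted.

\begin{lem}
Every theta graph has inscribed graphs of arbitrarily small mesh.
\end{lem}

\begin{proof}
A parameterization of an edge by $[0,1]$ and its inverse are uniformly continuous. It is therefore enough to find, for small $r>0$, an inscribed graph whose segments have length at most $r$.

Let $B^\pm$ be the disjoint closed balls of radius $r$ about $q^\pm$. On each edge, take the subarc $b$ from its last point in $B^-$ to its first subsequent point in $B^+$, and join the ends of $b$ to $q^\pm$ by radii. The three arcs so obtained form a theta graph. Given $0<\varepsilon<r$, replace each $b$ by a polygonal path $p_0,\dots,p_n$ with the same ends, with vertices in order along $b$, with segments of length at most $\varepsilon$, and with $n$ minimal. For small $\varepsilon$, the three paths with their radii still meet one another only at $q^\pm$. We check that each is simple.

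Minimality gives $|p_j-p_k|>\varepsilon$ for $k\ge j+2$. So consecutive segments do not overlap. Nor can $[p_j,p_{j+1}]$ meet $[p_k,p_{k+1}]$ for $k\ge j+2$, since that would imply $|p_j-p_k|+|p_{j+1}-p_{k+1}|\le2\varepsilon$.

Suppose lastly that $[p_k,p_{k+1}]$ meets the radius $[q^-,p_0]$ at $x$. As $p_k$ is not interior to $B^-$, we have $|x-p_0|\le|x-p_k|$, whence $|p_0-p_{k+1}|\le\varepsilon$. This forces $k=0$, and then $x=p_0$, because $p_1\notin B^-$. The radius at $q^+$ is treated in the same way.
\end{proof}

\end{document}
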